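\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\Z}{\mathcal Z}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathbb C}
\newcommand{\Ex}{\mathbb E}
\newcommand{\ep}{\varepsilon}
\newcommand{\tep}{\tilde\varepsilon}
\newcommand{\ii}{\mathrm i}
\allowdisplaybreaks

\begin{document}
\title[Topological Recursion for the LSZ Model]{Topological Recursion for the LSZ Model:\\ Arbitrary Potential and Strong Quartic Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Branahl and Hock solved the formal genus expansion of the quartic Langmann-Szabo-Zarembo (LSZ) model by topological recursion. We extend their theorem to every polynomial potential and to rectangular fields, with an explicit rational spectral curve and a recursion for all correlation functions. For the quartic potential we then pass from formal series to the integral itself. The partition function has no zeros for couplings in $\C\setminus(-\infty,0]$, and on this whole domain the genus expansion is its asymptotic expansion to all orders in $1/N$, uniformly in both external fields.
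\end{abstract}
\maketitle

\section{Introduction and Main Result}

At the self-dual point, scalar field theories on Moyal space become matrix models whose covariance is given by external matrices. For a charged field one obtains the model of Langmann, Szabo and Zarembo \cite{LSZ},
\begin{equation}\label{Z}
\Z=\int_{\C^{M\times\tilde M}}d\Phi\,d\Phi^\dagger\,
\exp\Big(-N\Tr\big[E\Phi\Phi^\dagger\big]-N\Tr\big[\tilde E\Phi^\dagger\Phi\big]-N\lambda\Tr V(\Phi\Phi^\dagger)\Big).
\end{equation}
The \emph{potential} $V$ is a polynomial of degree $D+1\ge2$ with $V(0)=0$, and we write $\hbar=1/N$. The \emph{external fields} $E,\tilde E$ are positive diagonal matrices. Their distinct eigenvalues $e_1,\dots,e_d$ and $\tilde e_1,\dots,\tilde e_{\tilde d}$ have multiplicities $Na_i$ and $N\tilde a_j$. We normalise $\Z|_{\lambda=0}=\prod_{p,q}(E_p+\tilde E_q)^{-1}$. The quantities to be computed are
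\begin{equation}\label{obs}
F=\hbar^2\log\Z,\quad
W_n=\frac{(-N)^n\,\partial^nF}{\partial E_{p_1}\cdots\partial E_{p_n}},\quad
G_\pi=N^{2K+b-2}\Big\langle\prod_{k=1}^K\Phi_{p_kq_k}\bar\Phi_{p_kq_{\pi(k)}}\Big\rangle_c .
\end{equation}
Here the indices $p_k$ are distinct, the $q_k$ are distinct, and $\pi\in S_K$ has $b$ cycles, the \emph{boundaries}. Each of these quantities has a formal expansion $\sum_g\hbar^{2g}O_g$. The coefficients $F_g$, $W_{g,n}$, $G^{(g)}_\pi$ are power series in $\lambda$ and functions of the marked eigenvalues, see Sec.~\ref{sec:corr}.

Branahl and Hock \cite[Thm.~1.1]{BH} proved that for $V(t)=t^2/2$ and $M=\tilde M=N$ the $W_{g,n}$ obey the topological recursion (TR) of \cite{EO}, and they derived the $G_\pi^{(g)}$ from them. Their proof uses that the quartic loop equations have the same shape as those of the 2-matrix model. This leaves two questions. What happens for the general potentials of \cite{LSZ}? And do the formal series describe the integral \eqref{Z}, in particular when $\lambda$ is large?

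For general $V$ and scalar $\tilde E$, the model is a one-matrix model in one external field, of the kind treated in \cite[Sec.~10.4]{EO} and \cite{EP}. With two non-scalar fields we know of no earlier solution beyond the quartic case. For the hermitian counterpart of \eqref{Z}, Hock, Lindner and Wulkenhaar \cite{HLW} allow any potential, but their spectral curve is explicit only in the quartic case. Our first result settles the complex model. Let $[f]_p$ be the principal part of $f$ at $p$, and set
\begin{equation}\label{curve}
t(z)=\sum_{j=1}^{\tilde d}\frac{\tilde\rho_j}{z-\tep_j}-\sum_{i=1}^d\frac{\rho_i}{z-\ep_i},\qquad
x=z-\lambda\sum_{j=1}^{\tilde d}\big[V'(t)\big]_{\tep_j},\qquad y=-x-\lambda V'(t).
\end{equation}
Then $x$ is regular at the $\ep_i$ and $y$ is regular at the $\tep_j$. We impose
\begin{equation}\label{cond}
x(\ep_i)=e_i,\qquad \rho_i\,x'(\ep_i)=a_i,\qquad y(\tep_j)=\tilde e_j,\qquad \tilde\rho_j\,y'(\tep_j)=-\tilde a_j .
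\end{equation}
By the implicit function theorem, the solution $(\ep_i,\rho_i,\tep_j,\tilde\rho_j)=(e_i,a_i,-\tilde e_j,\tilde a_j)$ at $\lambda=0$ has a unique holomorphic continuation to small $\lambda$.

\begin{theorem}[Arbitrary potential]\label{thmA}
Let $V,M,\tilde M,E,\tilde E$ be arbitrary and let $\lambda\ne0$ be small. Let $\omega_{g,n}$ be generated by TR on $\overline\C$ from $x$, $\omega_{0,1}=t\,dx$ and $B=\frac{dz_1dz_2}{(z_1-z_2)^2}$. The series $F_g,W_{g,n},G_\pi^{(g)}$ converge, and the following holds.
\begin{itemize}
\item[(a)] For $g\ge0$, $n\ge1$ and $x_l=x(z_l)$,
\[
\frac{\omega_{g,n}(z_1,\dots,z_n)}{dx_1\cdots dx_n}=W_{g,n}(x_1,\dots,x_n)-\delta_{g,0}\delta_{n,1}\sum_i\frac{a_i}{x_1-e_i}+\frac{\delta_{g,0}\delta_{n,2}}{(x_1-x_2)^2}.
\]
\item[(b)] For $g\ge2$, $F_g=\omega_{g,0}-\lim_{\lambda\to0}\omega_{g,0}$.
\item[(c)] Every $G^{(g)}_\pi$ is rational in the variables $z_k,w_k$ defined by $E_{p_k}=x(z_k)$, $\tilde E_{q_k}=y(w_k)$. It is computed from the $\omega_{g,n}$ in finitely many steps by Propositions \ref{prop:DSE} and \ref{prop:inv}.
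\end{itemize}
\end{theorem}

The second question has been studied mainly for scalar covariance. There Gurau and Krajewski \cite{GK} bound the remainder of the quartic genus expansion in the cardioid $12|\lambda|<\cos^2(\frac12\arg\lambda)$. Variational loop vertex expansions \cite{Saz,Riv} and Riemann-Hilbert methods \cite{BGM} address large coupling, also without external fields. For multi-matrix expansions under convexity assumptions see \cite{JNP} and the references there. Our second result needs neither small nor real coupling, and it allows any number of distinct eigenvalues.

\begin{theorem}[Arbitrary coupling]\label{thmB}
Let $V(t)=t^2/2$ and $\C_{\rm cut}=\C\setminus(-\infty,0]$.
\begin{itemize}
\item[(a)] The integral $\Z$ continues holomorphically from $\lambda>0$ to $\C_{\rm cut}$ and has no zeros there.
\item[(b)] Let $O$ be one of $F,W_n,G_\pi$. All $O_g$ continue holomorphically to $\C_{\rm cut}$. For $c\ge1$, $\eta>0$ and $L\ge1$ there is a constant $C$, depending only on $c,\eta,L$ and on $n$ or $\pi$, such that
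\[
\Big|O(\lambda)-\sum_{g<L}N^{-2g}O_g(\lambda)\Big|\le C\,N^{-2L}\qquad\text{for }|\lambda|\le c,\ |\arg\lambda|\le\pi-\eta,
\]
whenever $N\ge1$, $M/N$ and $\tilde M/N$ lie in $[1/c,c]$, and $E,\tilde E\ge1/c$.
\item[(c)] For every $\lambda>0$, the system \eqref{cond} has exactly one solution with $\ep_i,-\tep_j,\rho_i,\tilde\rho_j>0$. With this solution, parts (a) and (b) of Theorem~\ref{thmA} hold at the points $z_l\in\{\ep_i\}$ for all $\lambda>0$. On the discrete set of couplings where zeros of $dx$ collide, they hold as limits.
\end{itemize}
\end{theorem}

\begin{remark}
No point of the negative axis can be added to the domain in (b), see Sec.~\ref{sec:cross}. For potentials of higher degree we solve the genus expansion, but we do not prove that it is asymptotic to the integral.
\end{remark}

Sec.~\ref{sec:setup} fixes the definitions. In Sec.~\ref{sec:dse} we derive a flow equation in $\lambda$ and the Dyson-Schwinger equations. In Sec.~\ref{sec:tr} we show that TR obeys the same flow, and in Sec.~\ref{sec:compl} we compute the $G_\pi$. Theorem~\ref{thmB} is proved in Sec.~\ref{sec:np} from a maximum principle for a complex Burgers equation. Cross checks and an outlook follow. Two technical proofs are given in the appendices.

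\section{The Setup}\label{sec:setup}

\subsection{Topological Recursion}
Let $x,t$ be rational functions. Assume that the zeros $\beta$ of $dx$ are simple, and that $t$ is regular with $dt\neq0$ at each of them. Let $\sigma$ be the local involution at $\beta$ with $x\circ\sigma=x$. Starting from $\omega_{0,1}=t\,dx$ and $\omega_{0,2}=B$, one defines
\begin{align*}
\omega_{g,n+1}(z,I)=\sum_\beta\Res_{q\to\beta}\frac{\frac12\int_{\sigma q}^qB(z,\cdot)}{\omega_{0,1}(q)-\omega_{0,1}(\sigma q)}
\Big(&\omega_{g-1,n+2}(q,\sigma q,I)\\
&+\sum\nolimits'\omega_{g_1,|I_1|+1}(q,I_1)\,\omega_{g_2,|I_2|+1}(\sigma q,I_2)\Big).
\end{align*}
The primed sum runs over $g_1+g_2=g$, $I_1\uplus I_2=I$ and omits the terms containing $\omega_{0,1}$. For $g\ge2$ put $\omega_{g,0}=\frac1{2-2g}\sum_\beta\Res_{\beta}\,\omega_{g,1}\int\omega_{0,1}$. We use three standard facts \cite{EO,BEO}, with signs adapted to this kernel.
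\begin{itemize}
\item[(T1)] The $\omega_{g,n}$ are symmetric. For $2g-2+n>0$ they have poles only at the $\beta$, without residues.
\item[(T2)] \emph{Loop equations.} The function $(\omega_{g,n+1}(q,I)+\omega_{g,n+1}(\sigma q,I))/dx(q)$ is holomorphic at $q=\beta$. So is the large bracket above, with the prime removed and divided by $dx(q)^2$.
\item[(T3)] \emph{Variation} \cite[Thm.~5.1]{EO}. Let $x,t$ depend on $\lambda$, with $\partial_\lambda t\,dx-\partial_\lambda x\,dt=\sum_j\Res_{q\to p_j}f(q)B(q,\cdot)$ for some points $p_j$ different from the $\beta$. Then, at fixed $x(z_l)$,
\[
\partial_\lambda\omega_{g,n}(I)=\sum_j\Res_{q\to p_j}f(q)\,\omega_{g,n+1}(q,I)\qquad\text{if $n\ge1$ or $g\ge2$.}
\]
\end{itemize}

\subsection{Correlation Functions}\label{sec:corr}
Put $\mu=\sum_ia_i\delta_{e_i}$, $\tilde\mu=\sum_j\tilde a_j\delta_{\tilde e_j}$ and $A=\Phi\Phi^\dagger$. Wick's theorem expands \eqref{obs} into connected ribbon graphs, and a graph of genus $g$ carries the factor $\hbar^{2g}$. Every edge separates a row strand from a column strand. It has weight $1/(s+\tilde s)$ if these are labelled $s$ and $\tilde s$. Labels of closed strands are integrated against $\mu$ and $\tilde\mu$, respectively. In addition, $F_0$ contains $-\iint\log(s+\tilde s)\,d\mu\,d\tilde\mu$.

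At each order in $\lambda$ we thus obtain polynomials in $\hbar$ and in the weights $a_i,\tilde a_j$. The points $(\hbar,\hbar r_i,\hbar\tilde r_j)$ with large integers $r_i,\tilde r_j$ are Zariski dense. Hence \emph{a polynomial identity valid in all matrix models is valid for arbitrary $\hbar$ and arbitrary weights}. In particular we may set weights to zero, or differentiate with respect to them. With the boundary creation operator $\nabla_\xi=-\partial_\xi\frac{\delta}{\delta\mu(\xi)}$ we have
\[
W_{g,n}(x_1,\dots,x_n)=\nabla_{x_1}\cdots\nabla_{x_n}F_g,\qquad W_{g,0}=F_g .
\]
The coefficients are holomorphic for $\re x_l>0$, and $x_l=E_{p_l}$ gives back \eqref{obs}. We define $\Omega_{g,n}$ as the right-hand side of Theorem~\ref{thmA}(a). Note that $\nabla\Omega_{g,n}=\Omega_{g,n+1}$ for all $n\geq1$.

For distinct $q_k$ and arbitrary $p_k,p_k'$, we sort the graphs by the way in which the open row strands connect the external fields. This defines functions $\M_\pi^{[m]}(x_1,\dots,x_K;\tilde x_1,\dots,\tilde x_K)$ with
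\begin{equation}\label{M}
N^K\Big\langle(A^m\Phi)_{p_1q_1}\prod_{k\ge2}\Phi_{p_kq_k}\prod_{k\ge1}\bar\Phi_{p'_kq_k}\Big\rangle
=\sum_{\pi\in S_K}\prod_k\delta_{p_k,p'_{\pi(k)}}\;\M^{[m]}_\pi\big|_{x_k=E_{p_k},\,\tilde x_k=\tilde E_{q_k}}.
\end{equation}
The $\M_\pi:=\M_\pi^{[0]}$ are the moments belonging to the cumulants $G_\pi$. Thus $\hbar^{K+b-2}G_\pi$ is a universal polynomial in the $\M_{\pi'}$, where $\pi'$ runs over the unions of cycles of $\pi$.

Throughout, $\mathbb D$ is a disc that contains all $e_i,\tilde e_j$ and whose closure lies in the right half-plane. For small $\lambda$ we invert $x$ and $y$ near $\overline{\mathbb D}$ by the branches $z\approx x$ and $w\approx-y$.

\section{Dyson-Schwinger Equations}\label{sec:dse}

\subsection{The Flow in the Coupling Constant}
Let $I=\{1,\dots,n\}$. Take commuting variables $\theta_l$ with $\theta_l^2=0$, and write $\theta^J=\prod_{l\in J}\theta_l$. Define
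\begin{align}
\T(x,u)&=\sum_{\substack{g\ge0,\ m\ge1\\J\subset I}}\frac{\hbar^{2g-2+m}\theta^J}{m!}\int_{[x-\frac{\hbar u}2,\,x+\frac{\hbar u}2]^m}\Big(\Omega_{g,m+|J|}(\xi,x_J)-\frac{\delta_{g,0}\delta_{m,2}\delta_{J,\emptyset}}{(\xi_1-\xi_2)^2}\Big)d^m\xi,\label{T}\\
Q_{g,n}(x;x_I)&=[\hbar^{2g}\theta^I]\;V(\partial_u)\,\frac{e^{\T(x,u)}-1}{u}\Big|_{u=0}.\label{Q}
\end{align}
The integrals are expanded in $u$. So $Q_{g,n}$ is a polynomial in finitely many derivatives of the integrands, taken at $\xi_1=\dots=\xi_m=x$. The series $e^{\T}$ is familiar from $x$-$y$ duality \cite{ABDKS,BDKS}.

\begin{proposition}\label{prop:flow}
For $g,n\ge0$ and $x_l\in\mathbb D$,
\begin{equation}\label{flow}
\partial_\lambda W_{g,n}(x_I)=\oint_{\partial\mathbb D}\frac{dx}{2\pi\ii}\,Q_{g,n}(x;x_I).
\end{equation}
\end{proposition}
\begin{proof}
Let the $E_p$ be distinct, with Vandermonde determinant $\Delta(E)$. Apart from $e^{-N\Tr EA}$, the integrand of \eqref{Z} is invariant under $\Phi\mapsto U\Phi$ for unitary $U$. The average of $\Delta(E)e^{-N\Tr EUAU^\dagger}$ is proportional to $\det(e^{-NE_p\alpha_q})$, where the $\alpha_q$ are the eigenvalues of $A$ \cite{IZ}. On this average, $\sum_p(-\hbar\partial_{E_p})^k$ therefore acts as multiplication by $\Tr A^k$, by continuity also for degenerate $A$. As series in $\lambda$ and $u$, it follows that
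\begin{align*}
\langle\Tr e^{uA}\rangle&=\sum_p\frac{(\Delta\Z)|_{E_p\to E_p-\hbar u}}{\Delta\Z}\\
&=-\frac1{\hbar u}\oint_{\partial\mathbb D}\frac{dx}{2\pi\ii}\prod_p\frac{x-\hbar u-E_p}{x-E_p}\;\frac{\Z[\mu+\hbar\delta_{x-\hbar u}-\hbar\delta_x]}{\Z[\mu]}.
\end{align*}
The last form extends to coinciding $E_p$. Shift $x$ by $\hbar u/2$. The logarithm of the product is then the contribution of $\Omega_{0,1}-W_{0,1}$ to \eqref{T}. By Taylor's formula in $\mu$, the logarithm of the ratio of partition functions is the rest of \eqref{T} for $I=\emptyset$. Since $\partial_\lambda F=-\hbar\langle\Tr V(A)\rangle$, this proves the case $n=0$. The general case follows by applying $\nabla_{x_1}\cdots\nabla_{x_n}$; the $\theta_l$ keep track of the Leibniz rule.
\end{proof}

\subsection{Correlation Functions with Boundaries}
For $f$ holomorphic on $\mathbb D$ put
\begin{equation}\label{toep}
(\mathsf Tf)(x)=W_{0,1}(x)f(x)-\int\frac{f(x)-f(s)}{x-s}\,d\mu(s)=\Omega_{0,1}(x)f(x)+\sum_i\frac{a_if(e_i)}{x-e_i}.
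\end{equation}
Let $\mathsf T$ act on the variable $x_1$. On families $f=(f_\pi)_{\pi\in S_K}$ define
\begin{align*}
(\mathcal Df)_\pi={}&\mathsf Tf_\pi+\sum_{g\ge1}\hbar^{2g}W_{g,1}(x_1)f_\pi+\hbar^2\nabla_\xi f_\pi\big|_{\xi=x_1}\\
&+\hbar\sum_{k=2}^K\frac{f_{\pi\circ(1k)}(x_k,x_1)-f_{\pi\circ(1k)}(x_k,x_k)}{x_k-x_1}.
\end{align*}
In the last line only the first and the $k$-th row argument are displayed. This operator resembles the Dunkl operator at infinity of \cite{SV}.

\begin{proposition}\label{prop:DSE}
With $\M_\emptyset=1$,
\begin{equation}\label{DSE}
\big((x_1+\tilde x_1+\lambda V'(\mathcal D))\M\big)_\pi=\delta_{\pi(1),1}\,\M_{\pi|_{\{2,\dots,K\}}}.
\end{equation}
\end{proposition}
\begin{proof}
Take distinct $p_k$ and write $p=p_1$. Integration by parts in $\bar\Phi_{pq_1}$ gives \eqref{DSE} with $\M^{[m]}$ in place of $\mathcal D^m\M$. It remains to show that $\M^{[m+1]}=\mathcal D\M^{[m]}$. Put $f=\M^{[m]}$ and
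\[
X_l=N^K(A^m\Phi)_{lq_1}\prod_{k\ge2}\Phi_{p_kq_k}\prod_{k\geq1}\bar\Phi_{p_kq_{\pi(k)}},\qquad\text{so that}\quad \M_\pi^{[m+1]}=\sum_l\langle A_{pl}X_l\rangle .
\]
For $l\ne p$ consider the complexified rotation $\delta\Phi_{lq}=\Phi_{pq}$, $\delta\bar\Phi_{pq}=-\bar\Phi_{lq}$ for all $q$. It yields the Ward identity $(E_l-E_p)\langle A_{pl}X_l\rangle=\hbar\langle\delta X_l\rangle$, as in \cite{BH}. By \eqref{M},
\[
\langle\delta X_l\rangle=f_\pi-f_\pi|_{x_1\to E_l}+\sum_{k\ge2}\delta_{l,p_k}\big(f_{\pi\circ(1k)}(x_k,x_1)-f_{\pi\circ(1k)}(x_k,x_k)\big).
\]
For $l=p$ we have $\langle A_{pp}X_p\rangle=(\langle A_{pp}\rangle-\hbar\partial_{E_p})\langle X_p\rangle$, where $\langle A_{pp}\rangle=\sum_g\hbar^{2g}W_{g,1}(x_1)$. The eigenvalue $E_p$ enters through $\mu$ and through $x_1$, so $-\hbar\partial_{E_p}=\hbar^2\nabla_\xi|_{\xi=x_1}-\hbar\partial_{x_1}$. The last derivative supplies the term $l=p$ of the integral in \eqref{toep}. Summing over $l$ gives $(\mathcal Df)_\pi$.
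\end{proof}

\section{Topological Recursion of the LSZ Model}\label{sec:tr}

We prove parts (a) and (b) of Theorem~\ref{thmA} by deforming the free theory. Deformation arguments based on (T3) were used for constellations in \cite{BCCG}, and the relation $x+y+\lambda V'(t)=0$ has the form of a symplectic duality \cite{BDKS}.

\subsection{Initial Data}
\begin{lemma}\label{lem:var}
$\partial_\lambda t\,dx-\partial_\lambda x\,dt=-\sum_j\Res_{q\to\tep_j}V(t(q))\,B(q,\cdot)$.
\end{lemma}
\begin{proof}
Call the left-hand side $\chi$. It does not change if a $\lambda$-independent function of $x$ is added to $t$. By \eqref{cond}, $t+a_i/(x-e_i)$ is holomorphic at $\ep_i$, and hence so is $\chi$. From $x=-y-\lambda V'(t)$ we obtain
\[
\chi=-(\partial_\lambda t\,dy-\partial_\lambda y\,dt)+dV(t).
\]
As $t+\tilde a_j/(y-\tilde e_j)$ is holomorphic at $\tep_j$, so is $\chi-dV(t)$. The only other possible pole of $\chi$ is a simple one at $\infty$, and the residue theorem excludes it. Thus $\chi=\sum_jd[V(t)]_{\tep_j}$, which is the claim.
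\end{proof}

\begin{lemma}\label{lem:init}
For small $\lambda\ne0$ the curve satisfies the assumptions of TR. For $n\ge1$ and $2g-2+n>0$, the restriction of $\omega_{g,n}$ to a neighbourhood of $\overline{\mathbb D}{}^n$ extends holomorphically to $\lambda=0$ and vanishes there. The $\omega_{g,0}$ also extend holomorphically.
\end{lemma}
\begin{proof}
Put $\lambda=\kappa^{D+1}$ and use the charts $z=\tep_j+\kappa\zeta$. If $v$ is the leading coefficient of $V'$, then
\[
(x-\tep_j)/\kappa=\zeta-v\,\tilde a_j^D\zeta^{-D}+\mathcal O(\kappa),\qquad \kappa t=\tilde a_j/\zeta+\mathcal O(\kappa),
\]
holomorphically in $\kappa$ for $\zeta\ne0$. So each chart contains $D+1$ simple zeros of $dx$, at which $dt\ne0$. These are all $\tilde d(D+1)$ zeros. In the charts, $t\,dx$ and $\sigma$ are holomorphic at $\kappa=0$, and the limiting curves satisfy the assumptions of TR.

The forms $\kappa^{l-1}dz/(z-\beta)^l$, $l\ge2$, are holomorphic in $\kappa$ in every chart, away from the zeros of $dx$. Up to constants they are the Taylor coefficients of $B(z,\cdot)$ at $\beta$ in the coordinate $\zeta$. By induction, each stable $\omega_{g,n}$ is a linear combination of products of $n$ such forms, with coefficients holomorphic at $\kappa=0$. Hence $\omega_{g,n}=\mathcal O(\kappa^n)$ near $\overline{\mathbb D}{}^n$, including the case $n=0$. Since $\omega_{g,n}$ is single-valued in $\lambda\neq0$, the singularity at $\lambda=0$ is removable.
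\end{proof}

\subsection{Proof of Topological Recursion}
Let $\check\Omega_{g,n}=\omega_{g,n}/(dx_1\cdots dx_n)$. Define $\check\T$ and $\check Q_{g,n}$ from $\check\Omega$ by \eqref{T} and \eqref{Q}. Then $\check Q_{g,n}dx$ is a rational 1-form in $z$. Its poles lie among the $\ep_i$, the $z_l$, the $\beta$, the $\tep_j$ and $\infty$. The contour in \eqref{flow} encloses the first two kinds. We compute the residues at the other three, assuming that $n\ge1$ or $g\ge2$.

\smallskip\noindent\textbf{I. The ramification points.} The following higher loop equations are known \cite{ABDKS}. We include a proof in Appendix~\ref{app:loop}.

\begin{lemma}\label{lem:loop}
All coefficients of $e^{\check\T(z,u)}+e^{\check\T(\sigma z,u)}$ are holomorphic at $z=\beta$.
\end{lemma}

A residue at $\beta$ is invariant under $\sigma$. Therefore $\Res_\beta\check Q_{g,n}dx=0$.

\smallskip\noindent\textbf{II. The point at infinity.} Here $t=\mathcal O(z^{-1})$, and all coefficients of $\check\T-ut$ are $\mathcal O(z^{-2})$. So $\check Q_{g,n}=\mathcal O(z^{-2})$, and there is no residue.

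\smallskip\noindent\textbf{III. The points $\tep_j$.} Choose a local coordinate with $x=\zeta^{-D}$, and give both $\zeta$ and $u$ order one. Then $ut$ has order $0$, and $u\partial_x$ raises the order by at least $D+1$. Consider a term of \eqref{T} with $l$ derivatives. The number $l$ is even, because the integration is centred at $x$. By (T1) the order of the term is at least
\[
\begin{cases}
l(D+1)&\text{if }(g,m,J)=(0,1,\emptyset),\\
(l+2)(D+1)&\text{if }(g,m,J)=(0,2,\emptyset),\\
m(D+2)+l(D+1)&\text{otherwise.}
\end{cases}
\]
In the second case we used that $B$ differs from $d\zeta_1d\zeta_2/(\zeta_1-\zeta_2)^2$ by a holomorphic form, and that the latter kernel gives an integrand homogeneous of degree $2D$ in $(\zeta_1,\zeta_2)$. Modulo terms of order at least $2D+3$, it follows that
\[
e^{\check\T}\equiv e^{ut}\Big(1+u\sum_{(h,J)\ne(0,\emptyset)}\hbar^{2h}\theta^J\,\check\Omega_{h,1+|J|}(z,z_J)+\hbar^2r(z,u)\Big),
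\]
where $r$ does not depend on $\hbar$ or $\theta$. Only the powers $u^k$ with $k\le D+2$ of $e^{\check\T}$ enter \eqref{Q}. So the neglected terms contribute $\mathcal O(\zeta^{D+1})\,dx$, which is holomorphic. The terms $1$ and $\hbar^2r$ contribute only to $(g,n)=(0,0)$ and $(1,0)$. Thus
\[
\Res_{\tep_j}\check Q_{g,n}\,dx=\Res_{z\to\tep_j}V(t(z))\,\omega_{g,n+1}(z,z_I).
\]

\smallskip
The residue theorem, Lemma~\ref{lem:var} and (T3) now give
\[
\oint_{\partial\mathbb D}\frac{dx}{2\pi\ii}\,\check Q_{g,n}=-\sum_j\Res_{z\to\tep_j}V(t(z))\,\check\Omega_{g,n+1}(z,z_I)\,dx(z)=\partial_\lambda\check\Omega_{g,n}.
\]
(In the previous display the factor $dx_1\cdots dx_n$ was suppressed.) So $\check\Omega$ and $\Omega$ obey the same flow. By Lemma~\ref{lem:init}, $\check\Omega$ is a power series in $\lambda$. For $n\ge1$ the two families agree at $\lambda=0$, where $x=z$, $W_{0,1}=\sum_j\tilde a_j/(x+\tilde e_j)$, and all other $W_{g,n}$ vanish. The flow determines the order $\lambda^{k+1}$ from the lower orders. This proves (a).

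The case $n=0$ then gives (b), since $F_g|_{\lambda=0}=0$ for $g\ge1$. The series $F_0$ and $F_1$ are obtained by integrating \eqref{flow}, so they converge too. \qed

\section{Complete Solution of the LSZ Model}\label{sec:compl}

At $\hbar=0$ the operator in \eqref{DSE} is $\mathsf L=x+y(w)+\lambda V'(\mathsf T)$, where $\tilde x_1=y(w)\in\mathbb D$. The function $y$ has degree $Dd+1$. Let $\hat w^1,\dots,\hat w^{Dd}$ be the solutions of $y(\cdot)=y(w)$ other than $w$. Let $\phi_1,\dots,\phi_{Dd}$ be the functions $t^l/(x-e_i)$ with $0\le l<D$ and $1\le i\le d$.

\begin{proposition}\label{prop:inv}
Let $\lambda\neq0$ be small. For $R$ holomorphic on $\mathbb D$, the equation $\mathsf Lf=R$ has a unique holomorphic solution on $\mathbb D$. In the variable $z$ it reads
\begin{equation}\label{inv}
f(z)=\frac{1}{(y(w)-y(z))\,\det\big(\phi_\alpha(\hat w^\gamma)\big)}\,
\det\begin{pmatrix}R(z)&\phi_\alpha(z)\\R(\hat w^\gamma)&\phi_\alpha(\hat w^\gamma)\end{pmatrix}_{\gamma,\alpha=1,\dots,Dd}.
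\end{equation}
The choice $R=1$ gives the planar 2-point function.
\end{proposition}
\begin{proof}
The operator $\mathsf T$ is bounded in the supremum norm, uniformly on all concentric discs slightly smaller than $\mathbb D$. Also $|x+y(w)|$ is bounded below. So a Neumann series inverts $\mathsf L$, holomorphically in $\lambda$.

By Theorem~\ref{thmA}(a), $\Omega_{0,1}=t$. Iterating \eqref{toep} shows that $\mathsf T^mf-t^mf$ lies in the span of the $\phi_\alpha$ for $m\le D$. Hence there are constants $c_\alpha$ with
\[
R(z)=(y(w)-y(z))f(z)+\sum_\alpha c_\alpha\phi_\alpha(z).
\]
Near each $\ep_i$ lie $D$ of the points $\hat w^\gamma$. They have the form $\ep_i+\lambda^{1/D}(\zeta_\gamma+o(1))$ with distinct $\zeta_\gamma\ne0$. The function $f$ is regular there, so $R(\hat w^\gamma)=\sum_\alpha c_\alpha\phi_\alpha(\hat w^\gamma)$. Multiply the column belonging to $t^l/(x-e_i)$ by $\lambda^{(l+1)/D}$. As $\lambda\to0$, the matrix of this system then tends to a block diagonal matrix with invertible Vandermonde blocks. Cramer's rule gives \eqref{inv}.
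\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}(c)]
Consider the generalised correlators $f=[\hbar^r]\nabla_{\xi_1}\cdots\nabla_{\xi_n}\M_\pi$. Apply $[\hbar^r]\nabla_{\xi_1}\cdots\nabla_{\xi_n}$ to \eqref{DSE}, using $\nabla W_{g,n}=W_{g,n+1}$ and
\[
[\nabla_\xi,\mathsf T]h=W_{0,2}(x,\xi)h(x)+\partial_\xi\frac{h(x)-h(\xi)}{x-\xi}.
\]
The result is an equation $\mathsf Lf=R$ in which $R$ contains only correlators with smaller $K+r+n$. Indeed, the only term that raises $n$ is $\hbar^2\nabla$, and it lowers $r$ by two.

The function $R$ is built from these correlators and from the $W_{g,n}$ by products, derivatives, difference quotients and evaluations. By induction it is holomorphic in $\lambda$ and on the polydisc, and rational in the variables on the curve. So $f$ is given by \eqref{inv}. This expression is symmetric in the $\hat w^\gamma$ and therefore also rational in $w$. Passing from moments to cumulants finishes the proof.
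\end{proof}

\section{The Quartic Model at Arbitrary Coupling}\label{sec:np}

Let now $V(t)=t^2/2$. Let $\mathsf B_s$ be standard Brownian motion on the hermitian $M\times M$ matrices, with scalar product $\Tr XY$. For $\lambda>0$ we have $e^{-N\lambda\Tr A^2/2}=\Ex\,e^{-\ii N\sqrt{\hbar\lambda}\Tr\mathsf B_1A}$. Integrating out $\Phi$ gives the usual intermediate field representation
\begin{equation}\label{HS}
\Z=\Ex\,Z_0\big(E+\ii\sqrt{\hbar\lambda}\,\mathsf B_1\big),\qquad Z_0(X)=\exp\Big(-N\sum_j\tilde a_j\Tr\log(X+\tilde e_j)\Big).
\end{equation}
This is holomorphic on $\C_{\rm cut}$. It makes sense for all real $\tilde a_j>0$, and we admit such weights from now on. By polynomiality, the perturbation series are still those of Sec.~\ref{sec:corr}.

\subsection{Absence of Zeros}
In the next proposition the $\tilde e_j$ may be complex, with $\re\tilde e_j\ge m>0$. Let $\mathcal H$ be the set of complex $M\times M$ matrices with $\re X=\frac12(X+X^\dagger)\ge0$. An \emph{observable} $H_0$ is a polynomial in the entries of resolvents $(X+\tilde x)^{-1}$ with $\re\tilde x>0$. Put
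\[
Z_s(X)=\Ex\,Z_0(X+\ii\sqrt\hbar\,\mathsf B_s),\qquad H_s(X)=\frac{\Ex\,(Z_0H_0)(X+\ii\sqrt\hbar\,\mathsf B_s)}{Z_s(X)} .
\]

\begin{proposition}\label{prop:LY}
For all $s\ge0$, $Z_s$ has no zeros in $\mathcal H$, and $\sup_{\mathcal H}|H_s|\le\sup_{\mathcal H}|H_0|$.
\end{proposition}

The proof adapts the stochastic representation of the Polchinski flow \cite{BBD} to imaginary noise.

\begin{proof}
Let $T_\alpha$ be an orthonormal basis of hermitian matrices, and let $\partial_\alpha$ be the corresponding complex derivatives. Put $U_s=\sum_\alpha U^\alpha_sT_\alpha$ with $U_s^\alpha=-\hbar\partial_\alpha\log Z_s$. Its entries are the $H_s$ that belong to the entries of $U_0=\sum_j\tilde a_j(X+\tilde e_j)^{-1}$. On $\mathcal H$, $U_0$ takes values in the compact convex set
\[
\mathcal K=\Big\{U:\ \re U\ge0,\ \|U\|\le\sum\nolimits_j\tilde a_j/m\Big\}.
\]
Both $Z_s$ and $Z_sH_s$ are annihilated by $\partial_s+\frac\hbar2\sum_\alpha\partial_\alpha^2$. Wherever $Z_s\ne0$, this gives
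\begin{equation}\label{burgers}
\partial_sH_s=\sum_\alpha\Big(U_s^\alpha\partial_\alpha H_s-\frac\hbar2\partial_\alpha^2H_s\Big).
\end{equation}
Moreover $\partial_\alpha H_s=(\partial_\alpha H_0-NU_0^\alpha H_0)_s+NU_s^\alpha H_s$. So if every $H_s$ is bounded, then so are all their derivatives.

Call $T\ge0$ \emph{good} if on $[0,T]\times\mathcal H$ we have $Z_s\ne0$ and $U_s\in\mathcal K$, and every $H_s$ is bounded. Clearly $0$ is good. We show that if $T$ is good then so is $T+\delta$, for some $\delta>0$ independent of $T$.

Let $R=Z_T(X+\ii\sqrt\hbar\,\mathsf B_r)/Z_T(X)$. Since $U_T\in\mathcal K$, we have $|R-1|\le e^{C\|\mathsf B_r\|}-1$ with $C$ independent of $T$ and $X$. Choose $\delta$ so that this bound has mean at most $\frac12$ for $r\le\delta$. For such $r$,
\[
Z_{T+r}=Z_T\,\Ex R\ne0,\qquad H_{T+r}=\Ex\big[R\,H_T(X+\ii\sqrt\hbar\,\mathsf B_r)\big]\big/\Ex R,
\]
and the latter is bounded.

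It remains to show that $U$ stays in $\mathcal K$. Let $P$ be the Euclidean projection onto $\mathcal K$. For $s\le T+\delta$ and $X\in\mathcal H$ solve
\[
dX_r=P\big(U_{s-r}(X_r)\big)\,dr+\ii\sqrt\hbar\,d\mathsf B_r,\qquad X_0=X,\quad 0\le r\le s.
\]
The drift is bounded and Lipschitz; we extend it to all matrices by first projecting onto $\mathcal H$. Its real part is non-negative and the noise is anti-hermitian, so $X_r$ stays in $\mathcal H$. By It\^o's formula and \eqref{burgers},
\begin{equation}\label{ito}
H_s(X)=\Ex H_0(X_s)+\Ex\int_0^s\sum_\alpha\big((U-PU)^\alpha\,\partial_\alpha H\big)_{s-r}(X_r)\,dr.
\end{equation}
Take $H=U$. By convexity $\Ex U_0(X_s)\in\mathcal K$. So the bounded function $\phi(s)=\sup_{\mathcal H}\operatorname{dist}(U_s,\mathcal K)$ satisfies $\phi(s)\le C'\int_0^s\phi$, and Gronwall's lemma gives $\phi=0$.

Hence every $T$ is good. Now \eqref{ito} reads $H_s(X)=\Ex H_0(X_s)$, which gives the bound.
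\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}(a)]
Write $\lambda=se^{2\ii\vartheta}$ with $|\vartheta|<\pi/2$. Up to a phase, \eqref{HS} equals $Z_s(e^{-\ii\vartheta}E)$ with each $\tilde e_j$ replaced by $e^{-\ii\vartheta}\tilde e_j$. So Proposition~\ref{prop:LY} applies.
\end{proof}

\subsection{The $1/N$ Expansion}
Let $O$ be one of $\partial_\lambda F$, $W_n$, $G_\pi$. The statement for $F$ will follow by integration from $\lambda=0$. Unless stated otherwise, constants are uniform under the hypotheses of Theorem~\ref{thmB}(b), with $\sum_j\tilde a_j$ in the role of $\tilde M/N$. We first show that, for some $\nu\geq0$ depending only on $n$ or $\pi$,
\begin{equation}\label{apriori}
|O(\lambda)|\le C_\eta\,\hbar^{-\nu}\qquad\text{for all $\lambda$ with }|\arg\lambda|\le\pi-\eta/4 .
\end{equation}
We rotate as above and apply Proposition~\ref{prop:LY}. The quantity $\partial_\lambda F$ belongs to the uniformly bounded observable
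\[
-\frac\hbar2\Tr U_0^2-\frac{\hbar^2}2\sum_j\tilde a_j\big(\Tr(X+\tilde e_j)^{-1}\big)^2.
\]
The moment $\M_\pi$ belongs to a product of $K$ resolvent entries, which settles $G_\pi$. Finally, $W_n$ is $\pm\hbar^{1-n}$ times an $(n-1)$-st derivative of an entry of $U$, and Cauchy's estimate applies.

Write the perturbation series of $O$ as $\sum_{k,g}c_{k,g}\lambda^k\hbar^{2g}$, and put
\[
b_g(\tau)=\sum_kc_{k,g}\frac{\tau^k}{k!},\qquad \mathcal B(\tau)=\sum_k\Big(\sum_gc_{k,g}\hbar^{2g}\Big)\frac{\tau^k}{k!}.
\]
For a fixed model, the $k$-th $\lambda$-derivative of $\Ex(Z_0H_0)(E+\ii\sqrt{\hbar\lambda}\,\mathsf B_1)$ inserts $(-\frac\hbar2\sum_\alpha\partial_\alpha^2)^k$. By Cauchy's estimate it is at most $C^{k+1}(2k)!$ on closed subsectors of $\C_{\rm cut}$, with $C$ depending on the model. So these functions have Gevrey-1 expansions at $0$. This property passes to products and quotients, and thus to $O$.

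By Watson's theorem \cite{Bal}, a function with a Gevrey-1 expansion on a sector of opening larger than $\pi$ is the Laplace transform of its Borel transform. In our case $\mathcal B$ continues to $|\arg\tau|<\pi/2$, and
\begin{equation}\label{laplace}
\mathcal B(\tau)=\int\frac{dv}{2\pi\ii v}\,e^v\,O(\tau/v),\qquad O(\lambda)=\frac1\lambda\int_0^{\sqrt\lambda\,\infty}e^{-\tau/\lambda}\,\mathcal B(\tau)\,d\tau.
\end{equation}
Let $S=\{|\arg\tau|\le\frac\pi2-\frac\eta2\}$. For $\tau\in S$, the first contour can be taken to consist of the rays $\arg v=\pm(\frac\pi2+\frac\eta4)$, $|v|\ge1$, and the arc through $v=1$ that joins them. Then \eqref{apriori} gives
\begin{equation}\label{B1}
|\mathcal B(\tau)|\le C_\eta\,\hbar^{-\nu}\qquad(\tau\in S).
\end{equation}
In Appendix~\ref{app:borel} we deduce the following.

\begin{lemma}\label{lem:borel}
The $b_g$ are entire of exponential type. There is a constant $c_1$ such that, for all $L$, $g$ and $\epsilon>0$,
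\begin{align}
\Big|\mathcal B(\tau)-\sum_{g<L}\hbar^{2g}b_g(\tau)\Big|&\le C_L\,\hbar^{2L}e^{c_1|\tau|}&&(c_1\hbar|\tau|\le1),\label{B2}\\
|b_g(\tau)|&\le C_{g,\epsilon,\eta}\,e^{\epsilon|\tau|}&&(\tau\in S).\label{B3}
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thmB}(b)]
By \eqref{B3}, the Laplace transform of $b_g$ is holomorphic on $\C_{\rm cut}$, and it is uniformly bounded for $|\lambda|\le c$, $|\arg\lambda|\le\pi-\eta$. For small $\lambda$ it equals $O_g$, so it is the required continuation.

On the ray in \eqref{laplace} we have $|e^{-\tau/\lambda}|\le e^{-\gamma|\tau/\lambda|}$ with $\gamma=\sin\frac\eta2$. Split the integrals at $|\tau|=R\log N$. Use \eqref{B2} on the first part, and \eqref{B1} and \eqref{B3} on the second. If $c_1R\log N\le N$, this gives
\[
\Big|O-\sum_{g<L'}\hbar^{2g}O_g\Big|\le C_{L'}\big(N^{c_1R-2L'}+N^{\nu-\gamma R/(2c)}\big).
\]
Choose first $R$ and then $L'\geq L$ so that both exponents are at most $-2L$. The terms with $L\le g<L'$ are $\mathcal O(N^{-2L})$. The remaining bounded range of $N$ is covered by \eqref{apriori}.
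\end{proof}

\subsection{The Spectral Curve at Strong Coupling}
\begin{proof}[Proof of Theorem~\ref{thmB}(c)]
In the quartic case
\begin{equation}\label{quartic}
x=z-\lambda\sum_j\frac{\tilde\rho_j}{z-\tep_j},\qquad y=-z+\lambda\sum_i\frac{\rho_i}{z-\ep_i}.
\end{equation}
Call a solution of \eqref{cond} \emph{positive} if it has the stated signs. It then satisfies $\ep_i\ge e_i$, $-\tep_j\ge\tilde e_j$, $\rho_i\le a_i$ and $\tilde\rho_j\le\tilde a_j$. Inserting this into \eqref{cond} bounds $\ep_i,-\tep_j$ from above and $\rho_i,\tilde\rho_j$ away from zero. So the positive solutions with $0\le\lambda\le c$ form a compact set. The $\ep_i$ are distinct because the $e_i$ are, and likewise the $\tep_j$.

On the real line $x'\ge1$. For non-real $z$ with $\re z\ge0$, the imaginary parts of all $(z-\tep_j)^{-2}$ have the same strict sign. So the zeros of $x'$ have negative real part. In the same way, those of $y'$ have positive real part. Since $\lambda t=-x-y$, the functions $x'$ and $t'$ have no common zero.

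Let $\delta$ be a variation of the parameters, at fixed $\lambda>0$, that preserves \eqref{cond} to first order. The proof of Lemma~\ref{lem:var}, now without the term $dV(t)$, shows that $\delta t\,dx-\delta x\,dt=0$. The function $\delta t/t'=\delta x/x'$ is then entire and vanishes at $\infty$. Hence $\delta t=0$, and $\delta=0$. So the Jacobian of \eqref{cond} is invertible at every positive solution.

Together with compactness, this shows that the positive solutions form a covering of $[0,\infty)$. There is one point over $\lambda=0$, so there is a single branch, and it is real analytic. The discriminant of the numerator of $x'$ does not vanish identically, by Lemma~\ref{lem:init}. Off its zeros, the $\omega_{g,n}$ are holomorphic in $\lambda$ on a connected complex neighbourhood of $(0,\infty)$. Part (b) and the identity theorem finish the proof.
\end{proof}

\section{Cross Checks}\label{sec:cross}

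\subsection{Recovering the Results of Branahl-Hock}
Inserting \eqref{cond} into \eqref{quartic} gives the curve of \cite[Thm.~1.1]{BH}, up to the sign of the sum in $x$. Our sign is the one that yields the expansion $\ep_i=e_i+\lambda\sum_j\tilde a_j/(e_i+\tilde e_j)+\dots$ of \cite[Sec.~6.3]{BH}. In $t\,dx=-(y\,dx+x\,dx)/\lambda$, the term $x\,dx$ drops out of the recursion. For $D=1$ and $R=1$, the determinants in \eqref{inv} reduce to their product formula
\[
\frac1{y(w)-y(z)}\prod_{i=1}^d\frac{x(z)-x(\hat w^i)}{x(z)-e_i}.
\]

\subsection{Perturbation Theory}
Take the sextic interaction $V=t^3/3$ with $d=\tilde d=1$. Theorem~\ref{thmA} and Lemma~\ref{lem:var} give
\[
[\lambda^1]\,W_{0,1}(e)=-\Res_{q\to-\tilde e}\frac{dq}{3(q-e)^2}\Big(\frac{\tilde a}{q+\tilde e}-\frac a{q-e}\Big)^3=-\frac{\tilde a\,(a^2+3a\tilde a+\tilde a^2)}{(e+\tilde e)^4}.
\]
The five planar Wick contractions give $[\lambda^1]F_0=-\frac13a\tilde a(a^2+3a\tilde a+\tilde a^2)/(e+\tilde e)^3$. The two results agree, since $W_{0,1}(e)=-a^{-1}\partial_eF_0$.

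\subsection{The Combinatorial Limit}
For the quartic model with $d=\tilde d=1$ and $a=\tilde a=1$, one finds $\ep=\frac16\big(5e-\tilde e+\sqrt{(e+\tilde e)^2+12\lambda}\big)$, as in \cite[Sec.~6.4]{BH}. The planar 2-point function is then Tutte's series of rooted quadrangulations, which is singular at $\lambda=-(e+\tilde e)^2/12$. As $e+\tilde e$ varies, these points fill the negative axis. So the cut in Theorem~\ref{thmB}(b) is needed.

\section{Discussion and Outlook}
The genus expansion of the LSZ model is governed by TR for every polynomial potential. In the quartic case it describes the integral at every coupling off the negative axis. Two questions remain open.
\begin{enumerate}
\item \emph{Higher potentials at strong coupling.} A rational curve cannot be expected to describe the integral for all $V$ and all $\lambda>0$, because one-matrix models already have multi-cut phases \cite{BG}. For potentials with positive coefficients we expect an analogue of Theorem~\ref{thmB}. Our proof does not give it, since Proposition~\ref{prop:LY} uses that the flow is of second order.
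\item \emph{The Moyal limit.} The constants in Theorem~\ref{thmB} depend neither on the number of distinct eigenvalues nor on the largest one. They do depend on the cut-off $M/N$, whose removal requires renormalisation.
\end{enumerate}

\appendix
\section{Proof of Lemma \ref{lem:loop}}\label{app:loop}

Let $\xi_0=x(\beta)$, and let $z^1(\xi),z^2(\xi)$ be the two local inverses of $x$ near $\beta$. A \emph{field} is a polynomial in two symbols $Y_1,Y_2$ and their derivatives. For fields at distinct points near $\xi_0$, define $\langle A_1(\xi_1)\cdots A_r(\xi_r)\rangle$ by the moment-cumulant formula. The cumulant of $Y_{a_1}(\eta_1),\dots,Y_{a_m}(\eta_m)$ is declared to be
\[
\sum_{g,J}\hbar^{2g-2+m}\theta^J\,\check\Omega_{g,m+|J|}\big(z^{a_1}(\eta_1),\dots,z^{a_m}(\eta_m),z_J\big).
\]
If $m=2$ and both symbols come from the same field, we subtract the \emph{contraction} $\delta_{a_1a_2}(\eta_1-\eta_2)^{-2}$ before the points are identified.

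Call a field $A$ \emph{regular} if it is symmetric in $Y_1,Y_2$ and no correlator of $A(\xi)$ with symmetric fields has a pole along $\xi=\xi_0$. Derivatives of regular fields are regular. By (T2), $S_1=Y_1+Y_2$ and $S_2=Y_1Y_2$ are regular.

Inside correlators, Wick's theorem gives $A(\xi)A'(\eta)=\sum_l(\xi-\eta)^l(A\circ_lA')(\eta)$. The fields $A\circ_lA'$ arise by summing over the contractions between $A$ and $A'$ and expanding at $\xi=\eta$. Suppose $A$ and $A'$ are regular. A correlator containing $A(\xi)A'(\eta)$ is meromorphic near $(\xi_0,\xi_0)$ and has no poles along $\xi=\xi_0$ or $\eta=\xi_0$. So it becomes holomorphic after multiplication by a power of $\xi-\eta$. Thus all $A\circ_lA'$ are regular. In particular, $(\partial^lS_1)A'=l!\,S_1\circ_lA'$ is regular for $l\ge0$.

Put $\psi_a=\exp\int_\eta^{\eta+h}Y_a$ and $\Psi=\psi_1+\psi_2=\sum_kh^k\Psi_k(\eta)$. In $S_2(\xi)\psi_1$ at most one contraction is possible. It contributes $\big(\frac1{\xi-\eta-h}-\frac1{\xi-\eta}\big)Y_2(\xi)\psi_1$. We keep the non-negative powers of $\xi-\eta$ and set $\xi=\eta+h$. With $A^+=A(\eta+h)$, this gives
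\[
\sum_{l\ge0}h^l\,S_2\circ_l\psi_1=\Big(Y_1^+Y_2^++\partial Y_2^+-\frac{Y_2^+-Y_2}h\Big)\psi_1 .
\]
Substitute $Y_2=S_1-Y_1$ and add the same identity for $\psi_2$. The result is
\[
\partial_h^2\Psi=\partial_h(S_1^+\Psi)+\frac{\partial_\eta\Psi-(S_1^+-S_1)\Psi}h-\sum_{l\ge0}h^l\,S_2\circ_l\Psi .
\]
The coefficient of $h^{k-2}$ expresses $k(k-1)\Psi_k$ through $\Psi_0,\dots,\Psi_{k-1}$, by operations that preserve regularity. Since $\Psi_0=2$ and $\Psi_1=S_1$, all $\Psi_k$ are regular. Finally, $\langle\Psi\rangle=e^{\check\T(z,u)}+e^{\check\T(\sigma z,u)}$ for $h=\hbar u$ and $\eta=x(z)-h/2$. \qed

\section{Proof of Lemma \ref{lem:borel}}\label{app:borel}

\subsection*{Counting graphs}
The number $\epsilon_g(l)$ of rooted one-vertex maps of genus $g$ with $l$ edges obeys \cite{HZ}
\[
(l+1)\epsilon_g(l)=(4l-2)\epsilon_g(l-1)+(2l-1)(l-1)(2l-3)\epsilon_{g-1}(l-2).
\]
By induction, $\epsilon_g(l)\le5^ll^{2g}$. A general rooted map with $l$ edges is encoded by a tour around a spanning tree. One records whether each of the $2l$ half-edges opens a tree edge, closes one, or lies outside the tree. One also records the one-vertex map obtained by contracting the tree. So there are at most $45^ll^{2g}$ rooted maps of genus $g$.

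Close the boundaries of the graphs contributing to $c_{k,g}$ by extra vertices. These graphs then have $2k+\mathcal O(1)$ edges and at least $k$ vertices. Their weights, markings and derivatives cost a factor of at most $C^{k+1}$. Therefore
\begin{equation}\label{count}
|c_{k,g}|\le C^{k+1}(k+1)^{2g},\qquad c_{k,g}=0\quad\text{for }2g>k+C,
\end{equation}
with $C$ independent of $g$. In particular, $b_g$ is of exponential type. For $\hbar\le1$, \eqref{count} and $(k+1)^k\le e^kk!$ bound the left-hand side of \eqref{B2} by
\[
\hbar^{2L}\sum_k(k+C)(k+1)^{2L+C}C^{k+1}\Big(\frac{|\tau|^k}{k!}+(e\hbar|\tau|)^k\Big).
\]
This proves \eqref{B2} with $c_1=2eC$.

\subsection*{Rational weights}
The function $b_g$ depends on $\mu$, $\tilde\mu$ and the marked eigenvalues, but not on $\hbar$. Let $a\in[1/c,c]$ be the mass of $\mu$, and let $x_1,\dots,x_K$ be the marked eigenvalues of $E$. Suppose first that $\mu=\frac a\ell\sum_{p=1}^\ell\delta_{s_p}$, with $s_p=x_p$ for $p\le K$. This measure is realised by a matrix of size $\ell r$ with $\hbar=a/(\ell r)$, for every $r\in\mathbb N$. No condition on $\tilde\mu$ is needed, since \eqref{HS} admits real weights.

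Fix $\tau\in S$ and $L>g$. Let $\hbar_0$ be the largest of these values of $\hbar$ that is at most $\min\big(1,(c_1|\tau|)^{-1},e^{-c_1|\tau|/(2L)}\big)$. By \eqref{B1} and \eqref{B2} at $\hbar=\hbar_0/j$,
\[
\Big|\sum_{h<L}j^{-2h}\hbar_0^{2h}b_h(\tau)\Big|\le C_L\hbar_0^{-\nu},\qquad j=1,\dots,L.
\]
Inverting this Vandermonde system gives $|b_g(\tau)|\le C_L\hbar_0^{-2g-\nu}$. We have $\hbar_0^{-1}\le C(\ell+|\tau|+e^{c_1|\tau|/(2L)})$, and $L$ is arbitrary. Hence
\begin{equation}\label{rat}
|b_g(\tau)|\le C_{g,\epsilon,\eta}\,\ell^{2g+\nu}e^{\epsilon|\tau|}.
\end{equation}

\subsection*{Removing the dependence on $\ell$}
We use random sampling and the polynomial method of \cite{CGTV}. For general $\mu$, let $\mu_\ell$ be a measure as above in which $s_{K+1},\dots,s_\ell$ are independent with law $\mu/a$.

The coefficient $c_{k,g}[\mu]$ is a sum of integrals against $\mu^{\otimes f}$ with $f\le q$. Here $q>K$ is an integer of size $\mathcal O(k+1)$. Sorting tuples of sample points by their coincidences shows that $\Ex\,c_{k,g}[\mu_\ell]=P(1/\ell)$, where $P$ is a polynomial of degree at most $q$ with $P(0)=c_{k,g}[\mu]$. Let $\Gamma$ be the bound in \eqref{count}. Then $|P(1/\ell)|\le\Gamma$ for all $\ell>K$.

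On the interval $[0,1/(2q^2)]$, Markov's inequality gives $\|P'\|_\infty\le4q^4\|P\|_\infty$. Every point of this interval is within $1/(8q^4)$ of one of the points $1/\ell$ in it. Hence $\|P\|_\infty\le2\Gamma$ and $\|P^{(j)}\|_\infty\le2(4q^4)^j\Gamma$. It follows that
\[
\Big|P(1/\ell)-\sum_{j<J}\frac{P^{(j)}(0)}{j!\,\ell^j}\Big|\le C_J\,\Gamma\,(4q^4/\ell)^J\qquad(\ell>K).
\]
For $\ell\ge2q^2$ this is Taylor's formula, and for smaller $\ell$ it is the triangle inequality.

Multiply by $\tau^k/k!$ and sum over $k$. We obtain functions $b_{g,j}$, independent of $\ell$, with $b_{g,0}=b_g[\mu]$ and
\[
\Big|\Ex\,b_g[\mu_\ell](\tau)-\sum_{j<J}\ell^{-j}b_{g,j}(\tau)\Big|\le C_{g,J}\,\ell^{-J}e^{c_1|\tau|}.
\]
Take $\ell=\ell_0,2\ell_0,\dots,J\ell_0$ with $\ell_0=K+\lceil e^{c_1|\tau|/J}\rceil$. By \eqref{rat} and a second Vandermonde inversion,
\[
|b_g[\mu](\tau)|\le C_{g,J,\epsilon,\eta}\,\ell_0^{2g+\nu}e^{\epsilon|\tau|}.
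\]
Since $J$ and $\epsilon$ are arbitrary, this proves \eqref{B3}. \qed

\end{document}
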